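\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\bb}{\bar\beta}
\newcommand{\wh}{\widehat}

\title[Dirichlet heat kernels of non-symmetric processes]{Dirichlet heat kernel estimates for non-symmetric stable-like processes}
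\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp two-sided estimates of the Dirichlet heat kernel in $C^{1,\mathrm{Dini}}$ open sets for non-symmetric stable-like operators whose jump kernel is H\"older continuous in the position and only measurable in the jump. The two boundary factors are explicit. In general they differ from each other, vary along the boundary, and are not powers of the distance. The result covers the square root of the Laplacian with a H\"older continuous drift.
\end{abstract}

\maketitle

\section{Introduction}

Explicit estimates for the transition density of a jump process killed upon leaving a smooth open set are available mainly for symmetric processes, for L\'evy processes, and for their perturbations of lower order. In this paper we establish them for non-symmetric stable-like processes with variable coefficients. These are the processes in $\R^d$, $d\ge2$, generated by
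\begin{equation}\label{eq:L}
\LL f(x)=\int_{\R^d}\bigl(f(x+u)-f(x)-\chi(u)\langle u,\nabla f(x)\rangle\bigr)\frac{\kappa(x,u)}{|u|^{d+\alpha}}\,du+\langle b(x),\nabla f(x)\rangle .
\end{equation}
Here $\alpha\in(0,2)$, and $\chi$ equals $0$, $\ind_{B(0,1)}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The function $\kappa$ lies between two positive constants and is H\"older continuous in $x$. We write
\[
g(t,x)=\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad \delta(x)=\operatorname{dist}(x,D^c),
\]
and we denote by $p_D$ the Dirichlet heat kernel of an open set $D$.

\smallskip
In 2010 Z.-Q. Chen, P. Kim and R. Song (\cite{CKS10}) proved that for the fractional Laplacian and a $C^{1,1}$ set $D$,
\begin{equation}\label{eq:CKS}
p_D(t,x,y)\asymp\Bigl(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Bigr)^{\alpha/2}\Bigl(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Bigr)^{\alpha/2}g(t,x-y),\qquad t\le1 .
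\end{equation}
In the same year K. Bogdan, T. Grzywny and M. Ryznar (\cite{BGR10}) showed that in rough sets the boundary factors are to be replaced by survival probabilities. Estimate \eqref{eq:CKS} was extended to symmetric processes with variable kernels in \cite{KK,GKK,SW}; see \cite{KW} for Green functions. S. Cho and R. Song (\cite{CS2}) identified $C^{1,\mathrm{Dini}}$ as the optimal smoothness of $D$ for symmetric stable L\'evy processes. Gradient perturbations of the fractional Laplacian were treated in 2012 in \cite{BJ,CKS12} for $\alpha>1$, when the drift is of lower order.

\smallskip
The heat kernel of \eqref{eq:L} in the whole space is known to be comparable with $g$. This was proved in 2014 by L. Xie and X. Zhang (\cite{XZ}) for the square root of the Laplacian with a drift, in 2016 by Z.-Q. Chen and X. Zhang (\cite{CZ16}) for $\kappa$ even in $u$, and then in \cite{CZ18,Jin} without evenness.

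\smallskip
At the boundary, non-symmetry changes the exponent. X. Fern\'andez-Real and X. Ros-Oton (\cite{FR}) found this for a constant critical drift. In 2019 T. Juszczyszyn (\cite{Ju}) showed that harmonic functions of a strictly stable L\'evy process decay with an exponent determined by the projection of the process on the normal line; see also \cite{DRSV}. For such L\'evy processes these rates can be inserted into the factorization theorem of S. Cho and R. Song for non-symmetric processes (\cite{CS1}). The recent papers \cite{GR,KR} deal with elliptic boundary estimates for even, possibly singular, kernels.

\smallskip
As far as we know, explicit two-sided estimates of $p_D$ for the class \eqref{eq:L} have remained open, even for the even kernels of \cite{CZ16} and for the operator of \cite{XZ}. There are two obstacles. The decay in $y$ is governed by the adjoint of $\LL$, which cannot be evaluated on a barrier function when the coefficients are only H\"older continuous. Moreover, the operators with frozen coefficients are not scale invariant, so there is no natural power of $\delta$ to start from.

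\smallskip
For $z\in\partial D$ let $n(z)$ be the inward unit normal. Let $Y^z$ be the L\'evy process generated by \eqref{eq:L} with $\kappa(x,u)$ replaced by $\kappa(z,u)$, and with $b(x)$ replaced by $b(z)$ if $\alpha=1$ and by $0$ otherwise. Put
\[
\ro_z(s)=\PP^0\bigl(\langle Y^z_s,n(z)\rangle<0\bigr).
\]
For $x\in D$ choose a nearest boundary point $z(x)$ and define
\[
\Phi(t,x)=\exp\Bigl(-\int_{t\wedge\delta(x)^\alpha}^t\ro_{z(x)}(s)\frac{ds}{s}\Bigr),\qquad
\wh\Phi(t,x)=\exp\Bigl(-\int_{t\wedge\delta(x)^\alpha}^t\bigl(1-\ro_{z(x)}(s)\bigr)\frac{ds}{s}\Bigr).
\]
Our hypotheses are stated in Section~\ref{sec:pre}. Assumption~\ref{as:coef} lists the usual conditions on $\kappa$ and $b$. Assumption~\ref{as:X} is the whole-space heat kernel estimate. By \cite{CZ18,XZ} it follows from Assumption~\ref{as:coef} whenever $\alpha\ne1$, or $b=0$, or $\kappa$ does not depend on $u$.

\begin{theorem}\label{thm:main}
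Let Assumptions \ref{as:coef} and \ref{as:X} hold, and let $D$ be a $C^{1,\mathrm{Dini}}$ open set. Then for every $T>0$,
\begin{equation}\label{eq:main}
p_D(t,x,y)\asymp\Phi(t,x)\,\wh\Phi(t,y)\,g(t,x-y),\qquad 0<t\le T,\ x,y\in D.
\end{equation}
If $D$ is bounded, then there is $\lambda_D>0$ such that
\begin{equation}\label{eq:large}
p_D(t,x,y)\asymp e^{-\lambda_Dt}\,\Phi(1,x)\,\wh\Phi(1,y),\qquad t\ge1,
\end{equation}
and the Green function $G_D(x,y)=\int_0^\infty p_D(t,x,y)\,dt$ satisfies
\begin{equation}\label{eq:green}
G_D(x,y)\asymp\Phi(|x-y|^\alpha,x)\,\wh\Phi(|x-y|^\alpha,y)\,|x-y|^{\alpha-d},\qquad x\ne y.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item[(a)] The classical estimate \eqref{eq:CKS} is true if and only if
\[
\sup_{z\in\partial D}\ \sup_{0<t<1}\Bigl|\int_t^1\Bigl(\ro_z(s)-\frac12\Bigr)\frac{ds}{s}\Bigr|<\infty .
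\]
In particular it is true when $\kappa$ is even in $u$ and $b=0$.
\item[(b)] If $\kappa(z,u)=\kappa(z,u/|u|)$ for $z\in\partial D$, then with $\beta(x)=\alpha\ro_{z(x)}(1)$ and $t\le T$,
\[
p_D(t,x,y)\asymp\Bigl(1\wedge\frac{\delta(x)}{t^{1/\alpha}}\Bigr)^{\beta(x)}\Bigl(1\wedge\frac{\delta(y)}{t^{1/\alpha}}\Bigr)^{\alpha-\beta(y)}g(t,x-y).
\]
\item[(c)] For $\LL=-(-\Delta)^{1/2}+\langle b,\nabla\rangle$, with $b$ bounded and H\"older continuous, {\rm(b)} holds with $\alpha=1$ and $\beta(x)=\frac12-\frac1\pi\arctan\langle b(z(x)),n(z(x))\rangle$.
\end{enumerate}
\end{corollary}

The proof rests on the main idea of \cite{Ju}. The harmonic function of the projected process on a half-line is harmonic in the tangent half-space. Since it grows with an order strictly less than $\alpha$, it is nearly harmonic in $D$ at small scales. In \cite{Ju} this leads to a pointwise bound for the generator of a barrier. We express it instead as an integral bound for the killed semigroup (Lemma~\ref{lem:inv}). In this form it also holds for the transposed kernel, and the adjoint of $\LL$ is never used. The errors are then summed over dyadic times, in the spirit of the construction of harmonic functions for random walks in cones (\cite{DW}). Renewal functions were used earlier as barriers for isotropic processes, for example in \cite{BGR15}.

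\section{Preliminaries}\label{sec:pre}

\subsection{Notation and definitions}

We fix $T\ge2$, and all times are at most $T$ unless stated otherwise. The letters $c,C,\eps$ denote positive constants that may change from line to line. They depend only on $d,\alpha,T$ and the parameters in Assumptions \ref{as:coef}--\ref{as:D}. We write $f_1\asymp f_2$ if $cf_1\le f_2\le Cf_1$. Since $g$ is comparable with the isotropic stable density,
\begin{equation}\label{eq:g}
\int g(s,x-w)g(t,w-y)\,dw\asymp g(s+t,x-y),\qquad\int_{|x|>R}g(t,x)\,dx\le CtR^{-\alpha}.
\end{equation}

For an open set $U$ let $\delta_U(x)=\operatorname{dist}(x,U^c)$ and $\tau_U=\inf\{t\ge0:X_t\notin U\}$. If $p$ is the transition density of $X$, the Dirichlet heat kernel is defined by Hunt's formula
\[
p_U(t,x,y)=p(t,x,y)-\E^x\bigl[p(t-\tau_U,X_{\tau_U},y);\ \tau_U<t\bigr],\qquad x,y\in U,
\]
and $p_U=0$ if $x\notin U$ or $y\notin U$. We put
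\[
P^U_tf(x)=\int p_U(t,x,y)f(y)\,dy,\qquad \wh P^U_tf(x)=\int p_U(t,y,x)f(y)\,dy,
\]
and $P_t=P_t^{\R^d}$. Finally, $S_U(t,x)=P^U_t1(x)$ and $\wh S_U(t,x)=\wh P^U_t1(x)$, and we abbreviate $S=S_D$, $\wh S=\wh S_D$. The operators $\wh P^U_t$ need not be sub-Markov.

\subsection{Assumptions and properties of the process $X$}

\begin{assumption}\label{as:coef}
The functions $\kappa$ and $b$ are Borel, and for some $\Lambda\ge1$ and $\theta\in(0,1)$,
\[
\Lambda^{-1}\le\kappa\le\Lambda,\qquad|\kappa(x,u)-\kappa(y,u)|\le\Lambda|x-y|^\theta,\qquad|b|\le\Lambda .
\]
If $\alpha<1$, then $b=0$. If $\alpha=1$, then $|b(x)-b(y)|\le\Lambda|x-y|^\theta$ and
\[
\int_{r<|u|<R}u\,\kappa(x,u)|u|^{-d-1}du=0,\qquad x\in\R^d,\ 0<r<R<\infty.
\]
\end{assumption}

Decreasing $\theta$ and increasing $\Lambda$, we may suppose that $\theta<\alpha$, and that $\theta\le\alpha-1$ if $\alpha>1$.

\begin{assumption}\label{as:X}
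$X$ is a conservative Feller process which solves the martingale problem for $(\LL,C_c^\infty)$. It has a jointly continuous transition density, and for some $\Lambda_1\geq 1$,
\[
\Lambda_1^{-1}g(t,x-y)\le p(t,x,y)\le\Lambda_1g(t,x-y),\qquad 0<t\le1,\ x,y\in\R^d .
\]
\end{assumption}

We collect some standard consequences. By \eqref{eq:g}, $p\asymp g$ for $t\le T$. Together with the strong Markov property this gives, for $0<\gamma<\alpha$,
\begin{equation}\label{eq:basic}
\E^x|X_t-x|^\gamma\le C(\gamma)t^{\gamma/\alpha},\qquad\PP^x(\tau_{B(x,R)}\le t)\le CtR^{-\alpha},\qquad\int p(t,w,x)\,dw\le C .
\end{equation}
The function $p_U(t,x,\cdot)$ is a density of the killed process, and it is continuous in $U$ by dominated convergence. Hence $p_U$ is non-negative, increases with $U$, and satisfies the Chapman--Kolmogorov equation everywhere. In particular,
\begin{equation}\label{eq:mono}
S_U(t,x)\le S_U(s,x)\le 1,\qquad\wh S_U(t,x)\le C\wh S_U(s,x)\le C^2,\qquad s\le t .
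\end{equation}
The jump kernel of $X$ is $J(v,w)=\kappa(v,w-v)|w-v|^{-d-\alpha}$. For an open set $B$ and $x\in B$, the Ikeda--Watanabe formula gives
\begin{equation}\label{eq:IW}
\PP^x(\tau_B\in ds,\ X_{\tau_B}\in dw)\ge\Bigl(\int_Bp_B(s,x,v)J(v,w)\,dv\Bigr)ds\,dw,\qquad w\notin\overline B .
\end{equation}
Consequently, if $B\subset U$, then
\begin{equation}\label{eq:IW2}
p_U(t,x,y)\ge\int_0^t\int_B\int_{U\setminus\overline B}p_B(s,x,v)J(v,w)p_U(t-s,w,y)\,dw\,dv\,ds .
\end{equation}
This holds for almost all $y$ by the strong Markov property, and then for all $y$ by continuity and Fatou's lemma.

\begin{lemma}\label{lem:int}
Let $U$ be open, $a>0$ and $\delta_U(x),\delta_U(y)\ge at^{1/\alpha}$. Then $p_U(t,x,y)\ge c(a)g(t,x-y)$. Moreover, $S_U(s,x)\ge c(a)$ and $\wh S_U(s,x)\ge c(a)$ for $s\le t$.
\end{lemma}

\begin{proof}
Let $r=t^{1/\alpha}$, $L\ge2$, $s\le\lambda^\alpha\le t/3$ and $v,w\in B(x,\lambda/2)$. In Hunt's formula for $p_{B(x,L\lambda)}(s,v,w)$ the first term is at least $cs\lambda^{-d-\alpha}$ and the second is at most $Cs(L\lambda)^{-d-\alpha}$. Fix $L$ so large that their difference is at least $\frac c2s\lambda^{-d-\alpha}$. Dividing longer times into steps of length between $\lambda^\alpha/2$ and $\lambda^\alpha$, we get
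\begin{equation}\label{eq:ball}
p_{B(x,L\lambda)}(s,v,w)\ge c(\lambda/r)\,r^{-d},\qquad t/3\le s\le t,\quad v,w\in B(x,\lambda/2),
\end{equation}
with a constant depending on the ratio $\lambda/r$. The same holds with $y$ in place of $x$.

Let $\lambda_1=r\min(a/L,3^{-1/\alpha})$. If $|x-y|<\lambda_1/2$, we use \eqref{eq:ball} with $\lambda=\lambda_1$. Otherwise we take $\lambda=\lambda_1/(8L)$. Then $B=B(x,L\lambda)$ and $B(y,L\lambda)$ lie in $U$ and have disjoint closures. Restricting \eqref{eq:IW2} to $s\in[t/3,2t/3]$, $v\in B(x,\lambda/2)$ and $w\in B(y,\lambda/2)$, we obtain $p_U(t,x,y)\ge c(a)t|x-y|^{-d-\alpha}$. This proves the first claim. For the second, apply the first at time $s$ with $a/2$ in place of $a$, and integrate over $B(x,as^{1/\alpha}/2)$.
\end{proof}

\begin{definition}
Let $\YY$ be the class of L\'evy processes generated by operators \eqref{eq:L} whose coefficients do not depend on $x$ and satisfy Assumption~\ref{as:coef}, with $b=0$ unless $\alpha=1$. For $z\in\R^d$ we define $Y^z\in\YY$ as in the introduction, and we denote its generator and semigroup by $\LL_z$ and $Q^z_t$. For processes in $\YY$ we use the letters $q,Q$ instead of $p,P$.
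\end{definition}

The class $\YY$ is invariant under orthogonal maps, including $Y\mapsto-Y$, and under the scalings $Y\mapsto(r^{-1}Y_{r^\alpha t})_{t\ge0}$. Its members satisfy Assumption~\ref{as:X} with a constant depending only on $d,\alpha,\Lambda$. For $b=0$ this is contained in \cite{CZ18}. For $\alpha=1$ a constant drift is a shift by at most $\Lambda t$, which changes $g$ by a bounded factor. Thus everything we prove for $X$ holds uniformly in $\YY$.

The next proof iterates a one-step freezing of coefficients of the kind used in \cite{DF}.

\begin{lemma}\label{lem:tv}
For $t\le1$, $x,z\in\R^d$ and Borel $f$ with $|f|\le1$,
\[
|P_tf(x)-Q^z_tf(x)|\le C(|x-z|+t^{1/\alpha})^\theta .
\]
\end{lemma}

\begin{proof}
This is a bound on a total variation distance, so we may take $f\in C_c^\infty$. Each $Y^z$ is the sum of the isotropic stable process with L\'evy density $\Lambda^{-1}|u|^{-d-\alpha}$ and an independent L\'evy process. Hence $\|\nabla^jQ^z_v\varphi\|_\infty\le Cv^{-j/\alpha}\|\varphi\|_\infty$ for $j=0,1,2$. Split the integral in \eqref{eq:L} at $|u|=v^{1/\alpha}$. If $\alpha=1$, first replace $\chi$ by $\ind_{B(0,v)}$, as Assumption~\ref{as:coef} allows. We get
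\begin{equation}\label{eq:diff}
\|(\LL_w-\LL_{w'})Q^z_v\varphi\|_\infty\le C|w-w'|^\theta v^{-1}\|\varphi\|_\infty,\qquad w,w',z\in\R^d .
\end{equation}
Convolution operators commute, so
\[
Q^w_vf-Q^{w'}_vf=\int_0^v(\LL_w-\LL_{w'})Q^w_sQ^{w'}_{v-s}f\,ds .
\]
One of the times $s$, $v-s$ is at least $v/2$. Therefore
\begin{equation}\label{eq:QQ}
\|Q^w_vf-Q^{w'}_vf\|_\infty\le C|w-w'|^\theta .
\end{equation}

Put $f_v(w)=Q^w_vf(w)$ and let $v\le1/2$. Dynkin's formula for the smooth function $(s,y)\mapsto Q^w_{2v-s}f(y)$, together with \eqref{eq:diff} and \eqref{eq:basic}, yields
\begin{align*}
|P_vQ^w_vf(w)-f_{2v}(w)|&\le\int_0^v\E^w\bigl|(\LL-\LL_w)Q^w_{2v-s}f(X_s)\bigr|\,ds\\
&\le\frac Cv\int_0^v\bigl(\E^w|X_s-w|^\theta+v^{\theta/\alpha}\bigr)ds\le Cv^{\theta/\alpha}.
\end{align*}
The term $v^{\theta/\alpha}$ under the integral accounts for the drift when $\alpha>1$. By \eqref{eq:QQ}, also $|P_vQ^w_vf(w)-P_vf_v(w)|\le C\E^w|X_v-w|^\theta$. Thus $\|P_vf_v-f_{2v}\|_\infty\le Cv^{\theta/\alpha}$, and so
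\[
\|P_{t-v}f_v-P_{t-2v}f_{2v}\|_\infty\le Cv^{\theta/\alpha},\qquad v\le t/2 .
\]
We sum over $v=2^{-k}t$, $k\ge1$. Since $f_v\to f$ uniformly as $v\to0$, we obtain $\|P_tf-f_t\|_\infty\le Ct^{\theta/\alpha}$. It remains to apply \eqref{eq:QQ} with $w=x$ and $w'=z$.
\end{proof}

We now turn to one-dimensional projections. Let $Y\in\YY$ start at $0$, let $n$ be a unit vector, and put $Z=\langle Y,n\rangle$ and $\ro(s)=\PP(Z_s<0)$. By the density bounds and scaling, there is $\eps_0>0$ such that
\begin{equation}\label{eq:rho}
\eps_0\le\ro(s)\le1-\eps_0,\qquad s>0 .
\end{equation}
We fix $\bb=\alpha(1-\eps_0)<\alpha$. By \eqref{eq:rho} and Rogozin's criteria, $Z$ oscillates and $0$ is regular for both half-lines.

Let $k(\lambda,\xi)$ and $\wh k(\lambda,\xi)$ be the Laplace exponents of the descending and ascending ladder processes of $Z$, normalized by $k(1,0)=\wh k(1,0)=1$. Let $V$ and $\wh V$ be the renewal functions of the corresponding ladder heights, extended by zero to $(-\infty,0]$. They are non-decreasing. We use the following facts from \cite[Chapter VI]{Be}, in which $\E e^{i\xi Z_1}=e^{-\Psi(\xi)}$ and $\mathbf e_\lambda$ is an independent exponential time with rate $\lambda$:
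\begin{gather}
k(\lambda,0)=\exp\int_0^\infty(e^{-s}-e^{-\lambda s})\ro(s)\frac{ds}s,\label{eq:fristedt}\\
k(\lambda,0)\wh k(\lambda,0)=\lambda,\qquad k(0,i\xi)\wh k(0,-i\xi)=\Psi(\xi),\label{eq:WH}\\
\int_0^\infty e^{-\xi a}V(da)=\frac1{k(0,\xi)},\qquad\PP\Bigl(\inf_{s\le\mathbf e_\lambda}Z_s>-a\Bigr)\le k(\lambda,0)V(a).\label{eq:ren}
\end{gather}
Since $Z$ does not drift to $-\infty$, the function $V$ is invariant for $Z$ killed upon leaving $(0,\infty)$; see \cite[Lemma 1]{CD}. In other words,
\begin{equation}\label{eq:invH}
Q^{\HH}_th=h\quad\text{for all }t>0,\qquad\text{where }\HH=\{y:\langle y,n\rangle>0\},\quad h(y)=V(\langle y,n\rangle).
\end{equation}
Replacing $Y$ by $-Y$ exchanges $(k,V,\ro)$ with $(\wh k,\wh V,1-\ro)$. Estimates related to the next lemma can be found in \cite{KMR}.

\begin{lemma}\label{lem:V}
Uniformly in $Y\in\YY$, $n$ and $r>0$,
\begin{equation}\label{eq:V}
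V(r)\asymp\exp\int_1^{r^\alpha}\ro(s)\frac{ds}s,\qquad V(r)\wh V(r)\asymp r^\alpha .
\end{equation}
Moreover,
\begin{equation}\label{eq:Vgrowth}
V(R)\le C(1+R/r)^{\bb}V(r),\qquad\int_0^2\PP\Bigl(\inf_{v\le s}Z_v>-r\Bigr)ds\le CV(r),\qquad r,R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=V(r)k(r^{-\alpha},0)$ and $\wh A=\wh V(r)\wh k(r^{-\alpha},0)$. By \eqref{eq:ren}, Lemma~\ref{lem:int} and scaling,
\[
A\ge e^{-1}\PP\Bigl(\inf_{s\le r^\alpha}Z_s>-r\Bigr)\ge c,
\]
and likewise $\wh A\ge c$. The first formula in \eqref{eq:ren} gives $V(r)\le e/k(0,1/r)$. Since $|1-e^{\pm ia}|\le C(1-e^{-a})$ for $a\ge0$, the L\'evy--Khintchine formula for subordinators gives $|k(0,\pm i\xi)|\le Ck(0,\xi)$ for $\xi>0$. The same holds for $\wh V$ and $\wh k$. By \eqref{eq:WH} and $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha$,
\[
A\wh A=r^{-\alpha}V(r)\wh V(r)\le Cr^{-\alpha}|\Psi(1/r)|^{-1}\le C .
\]
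Hence $A\asymp\wh A\asymp1$. In \eqref{eq:fristedt} we may replace $e^{-s}$ and $e^{-\lambda s}$ by $\ind_{\{s<1\}}$ and $\ind_{\{\lambda s<1\}}$, which changes the integral by a bounded amount. This proves \eqref{eq:V}. The first bound in \eqref{eq:Vgrowth} follows from \eqref{eq:V} and \eqref{eq:rho}, and the second from \eqref{eq:ren} with $\lambda=1$.
\end{proof}

For strictly stable $Y$ the function $V$ is a multiple of $r^{\alpha\ro(1)}$, and $h$ is the half-space function of \cite{Ju}. The exponent is written there with the positive half-line. With our conventions it is $\PP(Z_1<0)$ that appears: for example, if $\alpha>1$ and $Z$ has no negative jumps, then $V$ is linear and $\PP(Z_1<0)=1/\alpha$.

\subsection{Regularity of $D$}

\begin{assumption}\label{as:D}
$D$ is a $C^{1,\mathrm{Dini}}$ open set, not necessarily bounded or connected. This means that $\partial D\ne\emptyset$ and that there are $r_0>0$ and a non-decreasing function $\omega_0:(0,\infty)\to(0,\infty)$ with $\int_0^1\omega_0(s)s^{-1}ds<\infty$, for which the following holds. For each $z\in\partial D$, in some orthonormal coordinates $y=(\tilde y,y_d)$ centred at $z$,
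\[
D\cap B(0,r_0)=\{y_d>f(\tilde y)\}\cap B(0,r_0),
\]
where $f(0)=0$, $\nabla f(0)=0$, and $\nabla f$ has modulus of continuity $\omega_0$.
\end{assumption}

Put $\omega=\omega_0\wedge1$ on $(0,r_0)$ and $\omega=1$ on $[r_0,\infty)$. We use three elementary properties.
\begin{enumerate}
\item[(D1)] There is $a_0>0$ such that for $r\le T^{1/\alpha}$, $x\in D$ and $z\in\partial D$, each of the sets $B(x,r)\cap D$ and $B(z,r)\setminus D$ contains a ball of radius $a_0r$.
\item[(D2)] $\int_{\{w\in D:\,\delta(w)<\lambda\}}g(t,x-w)\,dw\le C\lambda t^{-1/\alpha}$ for all $x\in\R^d$ and $\lambda>0$.
\item[(D3)] In the coordinates of Assumption~\ref{as:D}, with $\HH=\{y_d>0\}$, every $y$ in the symmetric difference $D\triangle\HH$ satisfies $|y_d|\le|y|\omega(|y|)$.
\end{enumerate}
To see (D2), divide $\R^d$ into cubes of side $r=t^{1/\alpha}$. On each cube $g(t,x-\cdot)$ is comparable with a constant, and the boundary layer has measure at most $C\lambda r^{d-1}$.

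The next lemma allows us to test survival at discrete times only.

\begin{lemma}\label{lem:grid}
For $t\le1$, $x\in D$ and every integer $N\ge1$,
\[
\PP^x\bigl(\tau_D\le t,\ X_{jt/N}\in D\text{ for }j=1,\dots,N\bigr)\le CN^{-\eps}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=t/N$ and $\sigma=\min\{j\Delta:j\ge0,\ X_{j\Delta}\notin D\}$. We first show that for some $\eps\le1/2$,
\begin{equation}\label{eq:sigma}
\PP^w(\sigma>s)\le C\Bigl(\frac{\delta(w)^\alpha+\Delta}{s}\Bigr)^{\eps},\qquad w\in\R^d,\ 0<s\le1 .
\end{equation}
Let $\vartheta(w)\le2$ be the least positive multiple of $\Delta$ that is at least $\delta(w)^\alpha\wedge1$. Put $T_0=0$ and $T_{j+1}=T_j+\vartheta(X_{T_j})$. If $w\in D$ and $\vartheta(w)<1$, then $\delta(w)^\alpha\le\vartheta(w)$, so (D1) and the lower bound for $p$ give $\PP^w(X_{\vartheta(w)}\notin D)\ge c$. Hence $\PP^w(\sigma>s,\ T_j<s)\le(1-c)^j$.

By \eqref{eq:basic}, $\E^w\vartheta(X_{\vartheta(w)})^{1/2}\le C\vartheta(w)^{1/2}$ for all $w$. Therefore $\E^wT_j^{1/2}\le C_1^j\vartheta(w)^{1/2}$ for some $C_1>1$, and
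\[
\PP^w(\sigma>s)\le(1-c)^j+C_1^j(\vartheta(w)/s)^{1/2}.
\]
If $\vartheta(w)\le s$, the largest $j$ with $C_1^j\le(s/\vartheta(w))^{1/4}$ gives \eqref{eq:sigma}. Otherwise \eqref{eq:sigma} is trivial.

We may assume that $N\ge16$. Let $s=tN^{-1/2}$, and let $\tau'$ be the first multiple of $\Delta$ that is at least $\tau_D$. Then $\delta(X_{\tau'})\le|X_{\tau'}-X_{\tau_D}|$ and $\tau'-\tau_D\le\Delta\le s$. The strong Markov property at $\tau'$ and at $\tau_D$, with \eqref{eq:sigma} and \eqref{eq:basic}, gives
\[
\PP^x(\tau_D\le t-2s,\ \sigma>t)\le C(\Delta/s)^\eps=CN^{-\eps/2}.
\]
If $t-2s<\tau_D\le t$, then either $0<\delta(X_{t-2s})<\lambda$, or the process moves by at least $\lambda$ during $[t-2s,t]$. By (D2) and \eqref{eq:basic}, this has probability at most $C\lambda t^{-1/\alpha}+Cs\lambda^{-\alpha}$. We take $\lambda^\alpha=tN^{-1/4}$.
\end{proof}

\section{Proof of the main theorem}

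Assumptions \ref{as:coef}--\ref{as:D} are in force throughout this section. We first reduce the theorem to estimates of $S$ and $\wh S$. Factorizations of this type go back to \cite{Va,BGR10}; see \cite{CS1} for non-symmetric processes. We give a direct proof, which needs neither a dual process nor a boundary Harnack inequality.

\begin{lemma}\label{lem:avg}
There is $\gamma>0$ such that for $x\in D$ and $0<s\le t\le T$,
\begin{equation}\label{eq:avg}
sS(s,x)\le C(s/t)^\gamma\,tS(t,x),\qquad s\wh S(s,x)\le C(s/t)^\gamma\,t\wh S(t,x).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove that
\begin{equation}\label{eq:avg2}
\int_0^tS(s,x)\,ds\le CtS(t,x),\qquad\int_0^t\wh S(s,x)\,ds\le Ct\wh S(t,x).
\end{equation}
Indeed, if $I(t)$ is either integral, then \eqref{eq:avg2} says that $t^{-\gamma}I(t)$ is non-decreasing for $\gamma=1/C$. By \eqref{eq:mono}, the corresponding left-hand side of \eqref{eq:avg} is at most $CI(s)\le C(s/t)^\gamma I(t)$, and we apply \eqref{eq:avg2} again.

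Let $r=t^{1/\alpha}$, $G=\{\delta>a_0r/4\}$, $G_1=\{\delta>a_0r/2\}$ and $U=D\setminus\overline G$. By (D1),
\begin{equation}\label{eq:rate}
\int_{G_1}J(w,v)\,dv\ge\frac ct,\qquad\int_{G_1}J(v,w)\,dv\ge\frac ct,\qquad w\in U .
\end{equation}
If $x\in\overline G$, the first bound in \eqref{eq:avg2} follows from Lemma~\ref{lem:int}. If $x\in U$, let $A=\{\tau_U\le t,\ X_{\tau_U}\in\overline G\}$. By \eqref{eq:IW} and \eqref{eq:rate}, $\E^x(\tau_U\wedge t)\le Ct\PP^x(A)$. By Lemma~\ref{lem:int} and the strong Markov property, $\PP^x(A)\le CS(t,x)$. Since $\tau_D\wedge t\le\tau_U\wedge t+t\ind_A$, the first bound follows.

For the second bound, apply \eqref{eq:IW2} to the sets $G\subset D$ with terminal point $x$, and integrate over the starting point. Lemma~\ref{lem:int} gives $\wh S_G(s,v)\ge c$ for $v\in G_1$ and $s\le t$. So, by \eqref{eq:rate},
\begin{align*}
\wh S(t,x)&\ge\int_0^t\int_{G_1}\int_U\wh S_G(s,v)J(v,w)p_D(t-s,w,x)\,dw\,dv\,ds\\
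&\ge\frac ct\int_0^t\int_Up_D(s,w,x)\,dw\,ds .
\end{align*}
Also, for every $s<t$, Lemma~\ref{lem:int} gives
\[
\wh S(t,x)=\int\wh S(t-s,w)p_D(s,w,x)\,dw\ge c\int_{\overline G}p_D(s,w,x)\,dw .
\]
We average the last inequality over $s$ and add it to the previous one.
\end{proof}

By \eqref{eq:mono} and \eqref{eq:avg}, the values of $S(\cdot,x)$ at comparable times are comparable, and the same is true of $\wh S(\cdot,x)$.

\begin{lemma}\label{lem:fact}
For $x,y\in D$ and $t\le T$,
\begin{gather}
p_D(t,x,y)\le C\min\bigl(S(t,x),\wh S(t,y)\bigr)\,g(t,x-y),\label{eq:one}\\
p_D(t,x,y)\asymp S(t,x)\wh S(t,y)\,g(t,x-y).\label{eq:fact}
\end{gather}
\end{lemma}

\begin{proof}
We prove \eqref{eq:one} with the factor $S(t,x)$. The same argument applied to the transposed kernel gives the factor $\wh S(t,y)$. Let $\ell=|x-y|$. The Chapman--Kolmogorov equation gives $p_D(t,x,y)\le CS(t/2,x)t^{-d/\alpha}$, which suffices if $\ell\le t^{1/\alpha}$.

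Let $\ell>t^{1/\alpha}$. Put $t_j=2^{-j}t$ and $\ell_j=\ell/(2j^2)$, so that $\sum_{j\ge1}\ell_j<\ell$. With $w_0=y$ and $w_{m+1}=x$,
\[
p_D(t,x,y)=\int p_D(t_m,x,w_m)\prod_{j=1}^mp_D(t_j,w_j,w_{j-1})\,dw_1\cdots dw_m .
\]
In every such chain $|w_j-w_{j-1}|>\ell_j$ for some $j\le m+1$. Consider the part of the integral where this happens for a given $j\le m$. The $j$-th factor is at most $Ct_j\ell_j^{-d-\alpha}$. The factors corresponding to earlier times integrate to $S(t_j,x)$. Those corresponding to later times, if there are any, integrate to $\wh S(t-t_{j-1},y)\le C$. Similarly, the part with $j=m+1$ is at most $Ct_m\ell_{m+1}^{-d-\alpha}$, which tends to $0$ as $m\to\infty$. By \eqref{eq:avg},
\[
p_D(t,x,y)\le C\sum_{j\ge1}\frac{t_jS(t_j,x)}{\ell_j^{d+\alpha}}\le\frac{CtS(t,x)}{\ell^{d+\alpha}}\sum_{j\ge1}2^{-j\gamma}j^{2(d+\alpha)} .
\]
This proves \eqref{eq:one}. The upper bound in \eqref{eq:fact} follows from \eqref{eq:one} at time $t/2$, the Chapman--Kolmogorov equation and \eqref{eq:g}.

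For the lower bound let $s=t/3$ and $W_x=\{w:\delta(w)\ge as^{1/\alpha},\ |w-x|\le s^{1/\alpha}/a\}$. By \eqref{eq:one}, (D2) and \eqref{eq:g}, we can fix $a$ so small that
\[
\int_{W_x}p_D(s,x,w)\,dw\ge\tfrac12S(s,x),\qquad\int_{W_y}p_D(s,w,y)\,dw\ge\tfrac12\wh S(s,y).
\]
By Lemma~\ref{lem:int}, $p_D(s,w,w')\ge cg(t,x-y)$ for $w\in W_x$ and $w'\in W_y$. The Chapman--Kolmogorov equation completes the proof.
\end{proof}

Next we freeze the coefficients of the killed process.

\begin{lemma}\label{lem:tvD}
For $t\le1$, $x\in D$ and $z\in\R^d$,
\[
\int|p_D(t,x,y)-q^z_D(t,x,y)|\,dy\le C(|x-z|+t^{1/\alpha})^\eps .
\]
\end{lemma}

\begin{proof}
We may assume that $\zeta=|x-z|+t^{1/\alpha}\le1$. Let $|f|\le1$, $K\varphi=P_{t/N}(\ind_D\varphi)$ and $M\varphi=Q^z_{t/N}(\ind_D\varphi)$. By Lemma~\ref{lem:grid} for $X$ and for $Y^z$,
\[
|P^D_tf(x)-K^Nf(x)|+|Q^{z,D}_tf(x)-M^Nf(x)|\le CN^{-\eps}.
\]
We have $K^N-M^N=\sum_{j=0}^{N-1}K^j(K-M)M^{N-1-j}$. So Lemma~\ref{lem:tv} and \eqref{eq:basic} give
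\[
|K^Nf(x)-M^Nf(x)|\le C\sum_{j=0}^{N-1}\E^x\bigl(|X_{jt/N}-z|+t^{1/\alpha}\bigr)^\theta\le CN\zeta^\theta .
\]
We take $N=\lceil\zeta^{-\theta/2}\rceil$.
\end{proof}

We now fix $z\in\partial D$ and choose coordinates so that $z=0$ and $n(z)=e_d$. We write $Y=Y^z$ and $Q=Q^z$. Let $V,\wh V$ be the renewal functions of $\langle Y,e_d\rangle$, and put
\[
\HH=\{y_d>0\},\qquad h(y)=V(y_d),\qquad\wh h(y)=\wh V(y_d).
\]
The following lemma compares $D$ with its tangent half-space. The error is linear in $\omega$, and this is why the Dini condition suffices.

\begin{lemma}\label{lem:geom}
For $r=t^{1/\alpha}\le1$,
\[
\int g(t,y)\,|Q^D_th(y)-h(y)|\,dy\le CV(r)\sum_{j\ge0}2^{-j(\alpha-\bb)}\omega(2^{j+1}r).
\]
The same holds with $\wh Q^D_t,\wh h,\wh V$ in place of $Q^D_t,h,V$.
\end{lemma}

\begin{proof}
By Hunt's switching identity (\cite[Chapter II]{Be}), for every open $U$ the operators $\wh Q^U_t$ agree almost everywhere with the killed semigroup of $-Y\in\YY$. So it is enough to prove the first claim for an arbitrary $Y\in\YY$.

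Rescale space by $1/r$ and time by $1/t$. The new process belongs to $\YY$, and its renewal function is a multiple of $V(r\,\cdot)$. We may therefore assume that $t=1$, that $V$ is normalized as in Lemma~\ref{lem:V}, so that $V(1)\asymp1$, and that
\begin{equation}\label{eq:flat}
|y_d|\le|y|\,\omega(r|y|),\qquad y\in D\triangle\HH .
\end{equation}
No other property of the open set $D$ will be used.

Let $A_0=\{|y|\le1\}$, $A_j=\{2^{j-1}<|y|\le2^j\}$ for $j\ge1$, and $\Gamma_j=A_j\cap(D\triangle\HH)$. Let $\sigma=\tau_{D\cap\HH}$. By \eqref{eq:invH} and the strong Markov property,
\[
Q^D_1h(y)-h(y)=\E^y\bigl[Q^D_{1-\sigma}h(Y_\sigma)-h(Y_\sigma);\ \sigma\le1\bigr].
\]
The expression under the expectation vanishes unless $Y_\sigma\in D\triangle\HH$. Hence the integral in the lemma is at most $\sum_jM_j\pi_j$, where
\[
M_j=\sup_{w\in\Gamma_j,\ s\le1}\bigl(Q^D_sh(w)+h(w)\bigr),\qquad\pi_j=\int g(1,y)\,\PP^y(\sigma\le1,\ Y_\sigma\in\Gamma_j)\,dy .
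\]
Fix $j$ with $\Gamma_j\neq\emptyset$, and put $R=2^j$, $\eta=2R\omega(2rR)\le2R$ and $\HH'=\{y_d>-2\eta\}$. By \eqref{eq:flat},
\[
\Gamma_j\subset\{|y_d|\le\eta\},\qquad D\cap B(0,2R)\subset\HH' .
\]

\smallskip
We claim that $M_j\le CV(\eta)$. Let $w\in\Gamma_j$ and $s\le1$. Clearly $h(w)\le V(\eta)$. Since $y\mapsto V(y_d+2\eta)$ is invariant in $\HH'$ and dominates $h$,
\begin{equation}\label{eq:Mj}
Q^D_sh(w)\le V(3\eta)+\E^w\bigl[h(Y_s);\ \tau_{\HH'}\le s,\ |Y_{\tau_{\HH'}}|\ge2R\bigr].
\end{equation}
Fix a smooth $\varphi\ge0$ with $\varphi(y)=0$ for $|y|\le1$ and $\varphi(y)=|y|^{\bb}$ for $|y|\ge2$. Let $\varphi_R=V(R)\varphi(\cdot/R)$. By \eqref{eq:Vgrowth} and \eqref{eq:basic}, $Q_vh(y)\le C\varphi_R(y)$ for $|y|\ge2R$ and $v\le1$. Since $\bb<\alpha$, the generators of the class $\YY$ map $\varphi$ to uniformly bounded functions. By scaling, the generator of $Y$ applied to $\varphi_R$ is bounded by $CV(R)R^{-\alpha}\le C$. Also $\varphi_R(w)=0$. By the strong Markov property, Dynkin's formula (with localization and Fatou's lemma) and \eqref{eq:Vgrowth}, the last term in \eqref{eq:Mj} is at most
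\[
C\E^w\varphi_R(Y_{1\wedge\tau_{\HH'}})\le C\E^w(1\wedge\tau_{\HH'})\le CV(3\eta).
\]
As $V(3\eta)\le CV(\eta)$, the claim follows.

\smallskip
We estimate $\pi_j$ by an occupation time. Let $m=\eta\wedge1$ and
\[
\Gamma^*=\{w:|w_d|<2\eta,\ \operatorname{dist}(w,A_j)<1/4\}\subset\HH' .
\]
If $\sigma\le1$ and $Y_\sigma\in\Gamma_j$, then $Y$ has stayed in $\HH'$ during $[0,\sigma]$. By Lemma~\ref{lem:int}, with conditional probability at least $c$ it then remains in $B(Y_\sigma,m/4)\subset\Gamma^*$ for a time $m^\alpha$. Therefore
\[
c\,m^\alpha\pi_j\le\int_0^2\int_{\Gamma^*}\int g(1,y)\,q_{\HH'}(s,y,w)\,dy\,dw\,ds\le C\int_{\Gamma^*}g(1,w)\int_0^2\wh Q^{\HH'}_s1(w)\,ds\,dw .
\]
Here we used \eqref{eq:one} for $Y$ in a half-space, and \eqref{eq:g}. On $\Gamma^*$ we have $g(1,w)\le CR^{-d-\alpha}$. By \eqref{eq:Vgrowth} for $-Y$, the integral in $s$ is at most $C(\wh V(4\eta)\wedge1)\le C\wh V(m)$ for almost every $w\in\Gamma^*$. The measure of $\Gamma^*$ is at most $CR^{d-1}\eta$. Since $\wh V(m)\le Cm^\alpha/V(m)$ by \eqref{eq:V}, we get
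\[
\pi_j\le\frac{C\eta R^{-1-\alpha}}{V(m)} .
\]
Finally $V(\eta)/V(m)\le CR^{\bb}$, so $M_j\pi_j\le CR^{\bb-\alpha}\omega(2rR)$. Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:inv}
There is a non-decreasing function $\Omega$, independent of $z$, such that $\int_0^1\Omega(r)r^{-1}dr<\infty$ and, for $r=t^{1/\alpha}\le1$,
\[
\int g(t,y)|P^D_th(y)-h(y)|\,dy\le\Omega(r)V(r),\qquad\int g(t,y)|\wh P^D_t\wh h(y)-\wh h(y)|\,dy\le\Omega(r)\wh V(r).
\]
\end{lemma}

\begin{proof}
Let $E(y,w)$ denote either $|p_D-q_D|(t,y,w)$ or $|p_D-q_D|(t,w,y)$, and put
\[
I=\iint g(t,y)\,E(y,w)\,(1+|w|/r)^{\bb}\,dw\,dy .
\]
Let $R\ge1$. In both cases Lemma~\ref{lem:tvD} shows that the integral of $E$ over $B(0,Rr)^2$ is at most $C(Rr)^{d+\eps}$. As $g(t,y)\le r^{-d}$, this region contributes at most $CR^{d+\bb+\eps}r^\eps$ to $I$. Outside it we have $|y|+|w-y|\ge Rr$, and we use $E(y,w)\le Cg(t,w-y)$. After scaling, the contribution is at most
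\[
C\iint_{|y|+|v|\ge R}g(1,y)g(1,v)(1+|y|+|v|)^{\bb}\,dv\,dy\le CR^{\bb-\alpha}.
\]
Taking for $R$ a small positive power of $1/r$, we obtain $I\le Cr^\eps$ with a new $\eps$.

By \eqref{eq:Vgrowth}, $h(w)\le CV(r)(1+|w|/r)^{\bb}$, and similarly for $\wh h$. Thus $CV(r)I$ and $C\wh V(r)I$ bound the errors made in replacing $P^D_t$ by $Q^D_t$ and $\wh P^D_t$ by $\wh Q^D_t$. By Lemma~\ref{lem:geom}, both inequalities hold with
\[
\Omega(r)=Cr^\eps+C\sum_{j\ge0}2^{-j(\alpha-\bb)}\omega(2^{j+1}r).
\]
This function satisfies the Dini condition because $\int_0^1\omega(2^{j+1}r)r^{-1}dr\le C(1+j)$.
\end{proof}

\begin{theorem}\label{thm:surv}
Let $x\in D$, $z\in\partial D$ and $|x-z|\le2\delta(x)$. Then for $t\le T$,
\[
S(t,x)\asymp\exp\Bigl(-\int_{t\wedge\delta(x)^\alpha}^t\ro_z(s)\frac{ds}s\Bigr),\qquad\wh S(t,x)\asymp\exp\Bigl(-\int_{t\wedge\delta(x)^\alpha}^t(1-\ro_z(s))\frac{ds}s\Bigr).
\]
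\end{theorem}

\begin{proof}
We keep the coordinates centred at $z$. For $t\le\delta(x)^\alpha$ the result follows from Lemma~\ref{lem:int} and \eqref{eq:mono}. All four quantities change by a bounded factor when $t$ does. So it suffices to consider $\delta(x)^\alpha\le t\le t_0$, where $t_0\le1$ is a small constant. For such $t$ we write $r=t^{1/\alpha}$ and
\[
F(t)=P^D_th(x).
\]
Since $|x|\le2r$, estimate \eqref{eq:one} gives
\begin{equation}\label{eq:dom}
p_D(t,x,y)\le CS(t,x)g(t,y).
\end{equation}

We first show that
\begin{equation}\label{eq:FS}
F(t)\asymp S(t,x)V(r).
\end{equation}
The upper bound follows from \eqref{eq:dom} and \eqref{eq:Vgrowth}. For the lower bound, let $a<1<R$. By (D3), the set $D\cap\{y_d<ar\}\cap B(0,Rr)$ lies in the slab $|y_d|\le(a+R\omega(Rr))r$. So \eqref{eq:dom} implies
\[
\int_{\{y_d<ar\}}p_D(t,x,y)\,dy\le CS(t,x)\bigl(a+R\omega(Rr)+R^{-\alpha}\bigr).
\]
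We choose $R$ large, and then $a$ and $t_0$ small, so that the right-hand side is at most $S(t,x)/2$. Then $F(t)\ge\frac12S(t,x)V(ar)\ge cS(t,x)V(r)$, and \eqref{eq:FS} is proved.

By the semigroup property, \eqref{eq:dom}, Lemma~\ref{lem:inv} and \eqref{eq:FS},
\begin{equation}\label{eq:step}
\begin{aligned}
|F(2t)-F(t)|&\le\int p_D(t,x,y)\,|P^D_th(y)-h(y)|\,dy\\
&\le CS(t,x)\Omega(r)V(r)\le C_2\,\Omega(t^{1/\alpha})F(t).
\end{aligned}
\end{equation}
Since $\Omega$ is non-decreasing and satisfies the Dini condition, we may decrease $t_0$ so that
\[
C_2\sum_{j\ge1}\Omega\bigl((2^{-j}t_0)^{1/\alpha}\bigr)\le\tfrac12 .
\]
Choose $m\ge0$ such that $s=2^{-m}t$ lies in $[\delta(x)^\alpha,2\delta(x)^\alpha)$. Applying \eqref{eq:step} at the times $s,2s,\dots,t/2$, we get $\frac12F(s)\le F(t)\le2F(s)$. By \eqref{eq:FS} and Lemma~\ref{lem:int}, $F(s)\asymp V(\delta(x))$. Hence, by \eqref{eq:FS} and \eqref{eq:V},
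\[
S(t,x)\asymp\frac{V(\delta(x))}{V(t^{1/\alpha})}\asymp\exp\Bigl(-\int_{\delta(x)^\alpha}^t\ro_z(v)\frac{dv}v\Bigr).
\]

For $\wh S$ we use $\wh F(t)=\wh P^D_t\wh h(x)$. Estimate \eqref{eq:one} gives $p_D(t,y,x)\le C\wh S(t,x)g(t,y)$ in place of \eqref{eq:dom}, and hence $\wh F(t)\asymp\wh S(t,x)\wh V(r)$. The second inequality of Lemma~\ref{lem:inv} gives \eqref{eq:step} for $\wh F$. As before, $\wh S(t,x)\asymp\wh V(\delta(x))/\wh V(t^{1/\alpha})$, and we apply \eqref{eq:V} to $-Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:main} follows from \eqref{eq:fact} and Theorem~\ref{thm:surv}.

Let $D$ be bounded, and allow the constants to depend on $D$. Put $\phi=\Phi(1,\cdot)$ and $\wh\phi=\wh\Phi(1,\cdot)$. By \eqref{eq:main}, $p_D(t,x,y)\asymp\phi(x)\wh\phi(y)$ for $1\le t\le2$. Let $\mu(t)=\int_D\wh\phi\,P^D_t\phi\,dx$ for $t\ge0$. The Chapman--Kolmogorov equation gives, for all $s,t\ge0$,
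\[
p_D(t+2,x,y)\asymp\phi(x)\mu(t)\wh\phi(y),\qquad\mu(s+1+t)\asymp\mu(s)\mu(t).
\]
Taking $s=0$ we get $\mu(t+1)\asymp\mu(t)$. So $a=\log\mu$ is locally bounded and $|a(s+t)-a(s)-a(t)|\le C$. It follows that $\lim_j2^{-j}a(2^jt)$ exists, is additive in $t$, and differs from $a(t)$ by at most $C$. Being locally bounded, it equals $-\lambda_Dt$ for some $\lambda_D$. Since $\sup_xS(1,x)<1$, we have $\lambda_D>0$. This proves \eqref{eq:large}.

For \eqref{eq:green} let $s=|x-y|^\alpha$, $T=2\vee(\operatorname{diam}D)^\alpha$ and $\Theta(t)=\Phi(t,x)\wh\Phi(t,y)$. The function $\Theta$ is non-increasing, and \eqref{eq:rho} gives $\Theta(t)\le(s/t)^{2-2\eps_0}\Theta(s)$ for $t\le s$. Therefore
\[
\int_0^sp_D(t,x,y)\,dt\asymp|x-y|^{-d-\alpha}\int_0^st\,\Theta(t)\,dt\asymp\Theta(s)|x-y|^{\alpha-d}.
\]
The integral over $[s,T]$ is at most $C\Theta(s)\int_s^\infty t^{-d/\alpha}dt$, which is of the same order because $d>\alpha$. By \eqref{eq:large}, the integral over $[T,\infty)$ is at most $C\Theta(T)\le C\Theta(s)$.
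\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The condition in (a) turns \eqref{eq:main} into \eqref{eq:CKS}. Conversely, \eqref{eq:CKS} and (D1) give $S(1,x)\asymp(1\wedge\delta(x))^{\alpha/2}$. By (D3), the point $x=z+sn(z)$ satisfies $s/2\le\delta(x)\le s$ for all small $s$, uniformly in $z$. Theorem~\ref{thm:surv} then yields the condition. If $\kappa$ is even in $u$ and $b=0$, then $Y^z$ is symmetric and $\ro_z=\frac12$.

In (b) the process $Y^z$ is strictly stable, so $\ro_z$ is constant. In (c), $\langle Y^z_1,n(z)\rangle$ is a standard Cauchy variable shifted by $\langle b(z),n(z)\rangle$.
\end{proof}

\begin{remark}
The factors $\Phi$ and $\wh\Phi$ cannot in general be replaced by powers. Let $\alpha<1$, and let $\kappa(x,u)$ equal alternately two functions of $u/|u|$ on the shells $r_{j+1}<|u|\le r_j$, where $r_j\downarrow0$ and $\log r_{j+1}/\log r_j\to\infty$. For $r_{j+1}\ll s^{1/\alpha}\ll r_j$ the law of $s^{-1/\alpha}Y_s$ is close to the corresponding stable law. Hence, as $x\to z$ along the normal, $\log S(1,x)/\log\delta(x)$ has both stable exponents as limit points.
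\end{remark}

\begin{remark}
By \cite{CS2}, no weaker condition on the modulus $\omega_0$ suffices, even for symmetric stable processes. Our argument does not cover a drift when $\alpha<1$, or general kernels without the cancellation condition when $\alpha=1$. In those cases the estimate $p\asymp g$ can already fail in the whole space.
\end{remark}

\end{document}
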